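\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,top=1in,left=1.2in,right=1.2in,bottom=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title{$\gl_N(\bb{C})$-modules which are free over $\ca{U}(\gl_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $2\le n<N$. We show that the regular $\ca{U}(\gl_n)$-module extends to $\gl_N$ if and only if $N\le 2n$, and that simple $\gl_N$-modules which are free of finite rank over $\ca{U}(\gl_n)$ exist only for $N=2n$, where every rank occurs. For $N=2n$ we classify all extensions of the regular module in terms of endomorphisms of the algebra of differential operators on $GL_n$, and we decide which of them are simple. The simple ones include Nilsson's $n^2$-parameter family, as well as families with arbitrarily many parameters.
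\end{abstract}

\section{Introduction}
A description of all simple modules over a simple complex Lie algebra is available only for $\mathfrak{sl}_2$, see \cite{Bl}. In higher rank one can instead fix a subalgebra $\mathfrak{a}$, prescribe the restriction to $\mathfrak{a}$, and try to find all modules with that restriction. Modules which are free over $\ca{U}(\mathfrak{a})$ have received much attention, mostly for commutative $\mathfrak{a}$:
\begin{itemize}
\item for a \emph{Cartan subalgebra}, the modules of rank one exist only in types $A$ and $C$ and are classified in \cite{Ni1,Ni2}, see also \cite{TZ};
\item Cartan-free modules of \emph{higher rank} are studied in \cite{MP,Me,GNZ};
\item modules of rank one over various \emph{abelian nilradicals} are classified in \cite{Ni4,CTZ};
\item modules over a \emph{generalized Weyl algebra} which are free of rank one over the base ring are described in \cite{LN} by divisors of the defining element.
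\end{itemize}

This paper treats the noncommutative subalgebra $\mathfrak{a}=\gl_n$. Let $N=n+m$ and divide $\gl_N$ into blocks
\[\left(\begin{array}{cc}\ca{A}&\ca{B}\\ \ca{C}&\ca{D}\end{array}\right),\qquad \ca{A}\simeq\gl_n,\quad \ca{D}\simeq\gl_m .\]
We call a $\gl_N$-module \emph{$\ca{A}$-regular} if its restriction to $\ca{A}$ is isomorphic to the left regular $\ca{U(A)}$-module. The closest earlier result is the main theorem of Nilsson \cite{Ni3}. For $N=2n$ it provides pairwise non-isomorphic simple $\ca{A}$-regular modules $V_Q$, where $Q\in GL_n(\bb{C})$. On these modules $\ca{B}$ acts locally finitely and $\ca{A},\ca{B},\ca{C},\ca{D}$ act by maps of degrees $1,0,2,1$. That theorem does not say which other $\ca{A}$-regular modules there are, or whether $N=2n$ is necessary, and we know of no later work on these two questions. We answer both.

Let $\bb{D}$ be the algebra of differential operators on $GL_n$. Put $X=(x_{ij})$, $P=(\partial/\partial x_{ji})$ and $A=XP$. The entries of $A$ span a copy of $\ca{A}$, and the delta-function module $\Delta$ at the identity of $GL_n$ is the regular module over it. A matrix $G\in GL_n(\bb{D})$ is called \emph{admissible} if its entries commute with each other and $[A_{ij},G]=e_{ji}G$ for all $i,j$. For example, $XQ$ is admissible for $Q\in GL_n(\bb{C})$. Given a polynomial $q=t^2-st+p$, a monic divisor $b$ of $q$ and an admissible $G$, we let the matrix units of $\gl_{2n}$ act on $\Delta$ by the corresponding entries of
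\begin{equation}\label{formula}
\left(\begin{array}{cc} A & b(A)\,G\\[2pt] -G^{-1}\,\frac{q}{b}(A) & sI-G^{-1}AG\end{array}\right),
\end{equation}
and we denote the result by $M(q,b,G)$. We prove the following.

\begin{thm}\label{introthm}
Let $2\le n<N$.
\begin{enumerate}[(i)]
\item An $\ca{A}$-regular $\gl_N$-module exists if and only if $N\le 2n$.
\item A simple $\gl_N$-module which is finitely generated and not torsion over $\ca{U(A)}$ exists if and only if $N=2n$. In that case there are simple modules which are free over $\ca{U(A)}$ of any given rank $r\ge1$.
\end{enumerate}
Now let $N=2n$.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item Each $M(q,b,G)$ is an $\ca{A}$-regular $\gl_{2n}$-module. Every $\ca{A}$-regular module is isomorphic to $M(q,b,G)$ for exactly one triple $(q,b,G)$.
\item $M(q,b,G)$ fails to be simple precisely when $b=t-\alpha$ and $q=(t-\alpha)(t-\beta)$ with $\beta-\alpha$ a positive integer.
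\item $\ca{D}$ acts on $M(q,b,G)$ by maps of degree at most one if and only if $G=XQ$ with $Q\in GL_n(\bb{C})$. The action of $\ca{B}$ is locally finite if and only if, in addition, $b=1$. Moreover, $V_Q\simeq M(t(t-n),1,XQ)$.
\item There is a family of pairwise non-isomorphic simple $\ca{A}$-regular modules indexed by all polynomials in one variable.
\end{enumerate}
\end{thm}

Admissible matrices are the same thing as endomorphisms of $\bb{D}$ which fix $\ca{U(A)}$ pointwise, so they are defined without reference to $\gl_{2n}$. Part (iii) is a classification in terms of this monoid, which is infinite dimensional. We do not list its elements, and we do not know whether it is a group. Under either of the conditions in (v) the classification is completely explicit.

The modules with $G=XQ$ come from known constructions. For linear $b$ they are twisted generalized Verma modules. For $b=1$ they are Whittaker modules in the sense of \cite{BM}, and Skryabin's equivalence \cite{Pr} attaches them to characters of the finite $W$-algebra of Jordan type $(2^n)$, see \cite{BK}. The main new points are that \eqref{formula} exhausts all $\ca{A}$-regular modules, with no finiteness assumption on $\ca{B},\ca{C},\ca{D}$, and the restrictions on $N$. The divisor $b$ is a matrix analogue of the divisors in \cite{Ni1,LN}. Inverting elements of $\ca{B}$ in order to split off a Weyl algebra goes back to \cite{GK}; compare \cite{LL} for the minimal nilpotent case. Our proof that (ii) forces $N=2n$ is inspired by the weighting functor of \cite{Ni2}.

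In Section 2 we translate the problem into one about differential operators and determine the possible values of $N$. Section 3 contains the classification, the simplicity criterion and the explicit families.

\section{Setup and existence}
\subsection{Setup}
Throughout, the ground field is $\bb{C}$, $n\ge2$, $m\ge 1$ and $\g=\gl_N$. Matrix units are written $e_{ij}$, and a scalar added to a matrix stands for that multiple of $I$. Commutators of an element with a matrix are taken entrywise. The entries of a block matrix $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ satisfy the commutation relations of the matrix units of $\g$ exactly when the entries of $B$ commute, the entries of $C$ commute, and
\begin{equation}\label{rel}
\begin{gathered}
{[A_{ij},A]}=e_{ji}A-Ae_{ji},\qquad [A_{ij},B]=e_{ji}B,\qquad [A_{ij},C]=-Ce_{ji},\\
[D_{ij},D]=e_{ji}D-De_{ji},\qquad [D_{ij},B]=-Be_{ji},\qquad [D_{ij},C]=e_{ji}C,\\
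[A_{ij},D]=0,\qquad [C_{ij},B_{kl}]=\delta_{jk}D_{il}-\delta_{il}A_{kj}.
\end{gathered}
\end{equation}

From now on $A=XP$. Let $\ca{O}=\bb{C}[GL_n]$, and let $U\simeq\ca{U(A)}$ be the subalgebra of $\bb{D}$ generated by the entries of $A$. Then $\bb{D}=U\otimes\ca{O}=\ca{O}\otimes U$ is the smash product defined by $[A_{ij},X]=e_{ji}X$. It is a simple noetherian domain with $\GK\bb{D}=2n^2$, and we write $\bb{K}$ for its skew field of fractions. Put $A'=PX=X^{-1}AX$. The entries of $A'$ commute with $U$, and those of $-A'$ satisfy the relations of the matrix units of $\gl_n$. They generate a second copy $U'$ of $\ca{U}(\gl_n)$.

We filter $\bb{D}$ by order, so that $\gr\bb{D}=\ca{O}[\bar A_{ij}]$ is a polynomial ring over $\ca{O}$. For a nonzero matrix $Y$ we denote by $\bar Y$ its symbol, taken in the largest order of an entry. Two elementary facts will be used repeatedly.
\begin{itemize}
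\item Over a filtered algebra whose associated graded is a finitely generated commutative domain, the rank of $Y$ is at least that of $\bar Y$, ranks being taken over the fields of fractions. Indeed, a relation between columns yields one between their symbols. In particular $f(A)$ is invertible over $\bb{K}$ for $0\ne f\in\bb{C}[t]$.
\item The polynomial $\det(t-\bar A)$ is irreducible over the fraction field of $\gr\bb{D}$, since $\bar A$ is a generic matrix. The same holds for $\bar A'$ over the fraction field of $\gr U'$.
\end{itemize}

We also recall the Capelli determinant of $\gl_k$,
\[\mathsf{C}_k(u)=\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\,(u+E)_{\pi(1),1}\,(u-1+E)_{\pi(2),2}\cdots(u-k+1+E)_{\pi(k),k},\]
where $E=(e_{ij})\in\Mat_k(\ca{U}(\gl_k))$. It is monic in $u$, its coefficients are central, and $\mathsf{C}_k(-E+k-1)=0$, see \cite[Sections 7.1 and 7.2]{Mo}.

\subsection{Reduction to differential operators}
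Let $\Delta=\bb{D}/\sum_{ij}\bb{D}(x_{ij}-\delta_{ij})$. It is a faithful $\bb{D}$-module, and we identify it with the left regular $U$-module, filtered by degree. The relations $[A_{ij},X]=e_{ji}X$ give the following.
\begin{itemize}
\item The entries of $X-I$ and of $X^{-1}-I$ lower the degree. Their $(i,j)$-entries act on $\gr\Delta=\bb{C}[\bar A_{kl}]$ as $-\partial/\partial\bar A_{ji}$ and $\partial/\partial\bar A_{ji}$, respectively.
\item $A'_{ij}$ acts as right multiplication by $A_{ij}+n\delta_{ij}$. Hence $U'$ is the full commutant of $U$ in $\operatorname{End}_{\bb{C}}\Delta$, and an element of $U'$ of order $d$ is right multiplication by an element of degree $d$.
\end{itemize}
A \emph{realization} of $\g$ is a matrix $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ over $\bb{K}$, with $A=XP$, whose entries satisfy the commutation relations of $\g$.

\begin{lemma}\label{reduction}
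Letting realizations act on $\Delta$ gives a bijection between realizations with entries in $\bb{D}$ and isomorphism classes of $\ca{A}$-regular $\g$-modules. For such a realization, $X^{-1}B$, $CX$ and $D$ have entries in $U'$.
\end{lemma}
\begin{proof}
Identify an $\ca{A}$-regular module with $\Delta$, and let $B,C,D$ be the matrices of operators by which the other three blocks act. By \eqref{rel} the entries of $X^{-1}B$, $CX$ and $D$ commute with $U$, so they lie in $U'$. Thus the action comes from a realization over $\bb{D}$. The units of $U$ are scalars, so the identification with $\Delta$ is unique up to a scalar. As $\Delta$ is faithful, the realization is unique.
\end{proof}

A \emph{frame} is a matrix $H\in GL_n(\bb{K})$ with commuting entries such that $[A_{ij},H]=e_{ji}H$ for all $i,j$. A frame defines a homomorphism
\[\theta_H:\bb{D}\to\bb{K},\qquad A\mapsto A,\quad X\mapsto H.\]
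It is injective because $\bb{D}$ is simple, and so it extends to $\bb{K}$. The admissible matrices are the frames in $GL_n(\bb{D})$. For these, $\theta_G$ is an endomorphism of $\bb{D}$.

\begin{lemma}\label{growth}
Let $H$ be a frame with entries in $\bb{D}$.
\begin{enumerate}[(a)]
\item A commutative subalgebra $S\subset\bb{D}$ containing the entries of $H$ has transcendence degree $n^2$. The entries of $A$ and $H$ generate an algebra of Gelfand--Kirillov dimension $2n^2$.
\item If $y\in\bb{K}$ commutes with the entries of $A$ and $H$, and $(\det H)y\in\bb{D}$, then $y\in\bb{C}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We claim that the PBW monomials $A^\mu$ are left linearly independent over $S$. Otherwise choose a relation $\sum s_\mu A^\mu=0$ of minimal degree $d\geq 1$, with top part $f\in S[\bar A_{ij}]$. Its commutator with $H_{kl}$ is a relation of degree at most $d-1$, whose part of degree $d-1$ is $\sum_iH_{il}\,\partial f/\partial\bar A_{ik}$. By minimality this vanishes for all $k,l$. Since $\det H\neq0$, all partial derivatives of $f$ vanish, which is absurd.

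Consequently, $k$ algebraically independent elements of $S$ generate together with $U$ an algebra of Gelfand--Kirillov dimension at least $k+n^2$. Hence $k\le n^2$. The entries of $H$ are algebraically independent because $\theta_H$ is injective, and (a) follows.

(b) Apply (a) to the algebra generated by $(\det H)y$ and the entries of $H$. It shows that $y$ is algebraic over the field $\bb{C}(H)$. Applying $\ad A_{ij}$ to its minimal equation, we see that the coefficients commute with all $A_{ij}$. They are therefore rational functions of $H$ killed by all right invariant vector fields, that is, constants. So $y$ is algebraic over $\bb{C}$, and $y\in\bb{C}$.
\end{proof}

\subsection{Existence of $\ca{A}$-regular modules}
\begin{lemma}\label{rank}
In a realization over $\bb{D}$, the matrix $B$ has rank $\min(n,m)$.
\end{lemma}
\begin{proof}
The entries of $B$ generate a commutative domain. If the rank is too small, then there are a nonzero row $\ell$ and a nonzero column $r$ over this domain with $\ell B=0$ and $Br=0$. The Leibniz rule and \eqref{rel} give
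\[0=[C_{ij},\ell Br]=\ell\,[C_{ij},B]\,r=\ell_j(Dr)_i-(\ell A)_j\,r_i .\]
Fix $i$ with $r_i\ne0$. Then $\ell\,(Dr)_i=\ell A\,r_i$ as rows, and $\bar\ell\bar A\neq0$. Taking symbols, we get $\bar\ell\;\overline{(Dr)_i}=\bar\ell\bar A\,\bar r_i$. So $\bar A$ has an eigenvalue in the fraction field of $\gr\bb{D}$. This is impossible, since its characteristic polynomial is irreducible of degree $n\ge2$.
\end{proof}

\begin{prop}\label{regular}
An $\ca{A}$-regular $\g$-module exists if and only if $m\le n$.
\end{prop}
\begin{proof}
Suppose that $m\ge n$ and that a realization over $\bb{D}$ is given. By Lemma~\ref{rank}, some $n$ columns of $B$ form a frame. The kernel of $\ca{U(B)}\to\bb{D}$ is a prime ideal stable under $\ad(\ca{A}+\ca{D})$. Its zero set in $\Mat_{n\times m}(\bb{C})$ is therefore $GL_n\times GL_m$-stable. This set contains a matrix of rank $n$, so it is the whole space. Hence the $nm$ entries of $B$ are algebraically independent, and Lemma~\ref{growth}(a) gives $m=n$.

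Conversely, let $m\le n$ and let $v_1,\dots,v_N$ be the standard basis of $\bb{C}^N$. Put
\[W=\operatorname{span}(v_i+v_{n+i}\mid i\le m),\qquad W'=W+\operatorname{span}(v_{m+1},\dots,v_n).\]
Then $\mathfrak{k}=\{x\in\g\mid xW'\subset W\}$ is a subalgebra of codimension $n^2$. An element of $\ca{A}\cap\mathfrak{k}$ kills $W'$, because its image lies in $\bb{C}^n$ and $\bb{C}^n\cap W=0$. Since $W'$ projects onto $\bb{C}^n$, this element is zero. Thus $\g=\ca{A}\oplus\mathfrak{k}$, and $\ca{U}(\g)\otimes_{\ca{U}(\mathfrak{k})}\bb{C}$ is $\ca{A}$-regular by the PBW theorem.
\end{proof}

\subsection{A necessary condition for simple modules}
The next lemma shows that a character of a large diagonal block constrains the central character.

\begin{lemma}\label{capelli}
Let $J\subset\{1,\dots,N\}$ and $k=N-|J|$, and assume $|J|>k$. If a vector $v$ in a $\g$-module satisfies $e_{ij}v=\gamma\delta_{ij}v$ for all $i,j\in J$, then $\mathsf{C}_N(k-\gamma)v=0$.
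\end{lemma}
\begin{proof}
Central elements are invariant under permutations of the indices, so we may take $J=\{k+1,\dots,N\}$. After tensoring with a character we may take $\gamma=0$. Let $\psi_1,\dots,\psi_N$ generate an exterior algebra, and put $\xi_j(u)=u\psi_j+\sum_{i=1}^N\psi_ie_{ij}$. Then
\begin{equation}\label{xi}
\xi_1(u)\,\xi_2(u-1)\cdots\xi_N(u-N+1)=\psi_1\cdots\psi_N\,\mathsf{C}_N(u).
\end{equation}
For $j\in J$ put $\eta_j=\sum_{i\le k}\psi_ie_{ij}$. All the $\psi$'s and $\eta$'s anticommute, and $[e_{ij},\eta_l]=-\delta_{il}\eta_j$ for $i,j,l\in J$. For $j_1<\dots<j_p$ in $J$, let $\omega_s$ be the coefficient of $t^s$ in $(\psi_{j_1}+t\eta_{j_1})\cdots(\psi_{j_p}+t\eta_{j_p})$. We claim that
\[\xi_{j_1}(w+p-1)\cdots\xi_{j_p}(w)\,v=\sum_{s=0}^pc_{p,s}\,\omega_sv,\qquad\text{where } c_{p,s}=\prod_{i=s}^{p-1}(w+i).\]
This is clear for $p=1$. For $j\in J$ with $j<j_1$ we have
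\[\sum_{i\in J}\psi_i[e_{ij},\omega_s]=(p-s+1)\,\eta_j\omega_{s-1}.\]
Indeed, the left side replaces one factor $\eta_i$ by $-\eta_j$ and puts $\psi_i$ in front. Interchanging these two factors removes the sign, and each monomial of $\omega_{s-1}$ arises $p-s+1$ times. Hence
\[\xi_j(w+p)\,\omega_sv=\big((w+p)\psi_j\omega_s+\eta_j\omega_s+(p-s+1)\eta_j\omega_{s-1}\big)v.\]
The induction step now follows from $c_{p,s-1}+(p-s+1)c_{p,s}=(w+p)c_{p,s}=c_{p+1,s}$.

Take $p=|J|$ and $w=1-p$. Then $c_{p,s}=0$ for $s<p$. Also $\omega_p=0$, since it has degree $p>k$ in $\psi_1,\dots,\psi_k$. So for $u=k$ the product of the last $p$ factors in \eqref{xi} kills $v$.
\end{proof}

\begin{prop}\label{balanced}
Let $M$ be a $\g$-module with a central character, for instance a simple module. If $M$ is finitely generated and not torsion over $\ca{U(A)}$, then $m=n$.
\end{prop}
\begin{proof}
Since $M$ is not torsion, it has a nonzero $U$-homomorphism to the skew field of fractions of $U$. Clearing denominators on the right, we get a nonzero homomorphism $M\to U$.

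Fix $\gamma\in\bb{C}$. The simple rational $GL_n$-modules tensored with the character $\gamma\tr$ separate the elements of $U$. So for one of them, say $L$, the space $\Hom_{\ca{A}}(L^*,M^*)=\Hom_{\ca{A}}(M,L)$ is nonzero. This space is a finite dimensional $\ca{D}$-module, because $M$ is finitely generated over $U$. Hence the full dual $M^*$ contains a finite dimensional simple $(\ca{A}+\ca{D})$-module $L^*\otimes L'$. Here $L'$ is a rational module tensored with some character $\gamma'\tr$. If $I\in\g$ acts on $M^*$ by the scalar $\kappa$, then $m\gamma'-n\gamma-\kappa\in\bb{Z}$. So as $\gamma$ varies, $\gamma'$ also takes uncountably many values.

Suppose $m\neq n$. Let $\mathfrak{l}$ be the larger of the blocks $\ca{A},\ca{D}$, and let $k=\min(n,m)$. We have shown that for uncountably many $\nu\in\bb{C}$, the module $M^*$ contains an $\mathfrak{l}$-module $F_0\otimes\bb{C}_{\nu\tr}$ with $F_0\neq0$ rational. Choose a finite dimensional rational $GL_N$-module $F$ whose restriction contains $F_0^*$. Then $M^*\otimes F$ contains a vector $v\ne0$ on which $\mathfrak{l}$ acts by $\nu\tr$, and $\mathsf{C}_N(k-\nu)v=0$ by Lemma~\ref{capelli}.

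Let $\chi_\lambda$ be the central character of $M^*$. By Kostant's theorem \cite{Ko}, every central element $z$ satisfies $\prod_\mu(z-\chi_{\lambda+\mu}(z))=0$ on $M^*\otimes F$, where $\mu$ runs over the weights of $F$. So $k-\nu$ is a root of one of the monic polynomials $\chi_{\lambda+\mu}(\mathsf{C}_N(u))$, $\mu\in\bb{Z}^N$. This leaves only countably many values of $\nu$, a contradiction.
\end{proof}

\section{Classification of the $\gl_{2n}$-modules}
In this section $m=n$.

\subsection{Preliminaries}
\begin{lemma}\label{gauge}
For $0\ne f\in\bb{C}[t]$, a matrix $G$ over $\bb{K}$ is a frame if and only if $f(A)G$ is a frame.
\end{lemma}
\begin{proof}
It is enough to treat $f(A)=Y:=A-\alpha$. Since $Y$ is invertible and $[A_{ij},Y]=e_{ji}Y-Ye_{ji}$, the relations $[A_{ij},G]=e_{ji}G$ hold for $G$ if and only if they hold for $YG$. Assume that they hold. Write $Y_1=Y\otimes I$ and $Y_2=I\otimes Y$, and let $\sigma$ be the flip of $\bb{C}^n\otimes\bb{C}^n$. The relations read
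\[[Y_1,G_2]=\sigma G_2,\qquad [Y_2,G_1]=\sigma G_1,\qquad [Y_1,Y_2]=\sigma(Y_2-Y_1).\]
By the last one, $T:=Y_1Y_2-\sigma Y_2$ equals $Y_2Y_1-\sigma Y_1$. The first two then give
\[Y_1G_1Y_2G_2=T\,G_1G_2,\qquad Y_2G_2Y_1G_1=T\,G_2G_1.\]
The matrix $T$ is invertible because its symbol is $\bar A\otimes\bar A$. So the entries of $YG$ commute if and only if those of $G$ do.
\end{proof}

For $q=t^2-st+p$ and a frame $H$ we put
\[E(q,H)=\left(\begin{array}{cc}A&H\\-H^{-1}q(A)&s-H^{-1}AH\end{array}\right).\]
Note that $E(q,H)=\theta_H(E(q,X))$, and that the matrix \eqref{formula} is $E(q,b(A)G)$.

\begin{prop}\label{construction}
Each $E(q,H)$ is a realization of $\gl_{2n}$.
\end{prop}
\begin{proof}
The maps $\theta_H$ are injective homomorphisms, so for each $q$ it suffices to treat a single frame. Let $\tau_\beta$ be the automorphism of $\bb{D}$ given by $A\mapsto A-\beta$, $X\mapsto X$. Then
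\begin{equation}\label{shift}
\tau_\beta\big(E(q,X)\big)+\beta=E\big(q(t-\beta),X\big),
\end{equation}
so we may assume $q=t(t-\alpha)$. By Lemma~\ref{gauge}, $(\alpha-A)X$ is a frame, and
\begin{equation}\label{grass}
E\big(t(t-\alpha),(\alpha-A)X\big)=\left(\begin{array}{cc}XP&X(\alpha-PX)\\P&\alpha-PX\end{array}\right).
\end{equation}
This is the classical action on the big cell of the Grassmannian. To check it, let $\alpha\in\bb{Z}$, and let $e_{ij}$ act by $\sum_ky_{ik}\,\partial/\partial y_{jk}$ on functions $F$ of a $2n\times n$ matrix $Y$ with invertible lower half such that $F(Yg)=\det(g)^{\alpha-n}F(Y)$ for $g\in GL_n$. Such functions are determined by their restrictions to $Y=\binom{X}{I}$. On these matrices, differentiating the homogeneity condition gives $\partial F/\partial y_{n+j,i}=(\alpha-PX)_{ij}F$. Substituting this into the operators yields \eqref{grass}. The relations are polynomial in $\alpha$, so they hold for all $\alpha\in\bb{C}$.
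\end{proof}

The next lemma describes all matrix factorizations of a polynomial in $A'$.

\begin{lemma}\label{factor}
Let $f\in\bb{C}[t]$ be monic, and let $u,w\in\Mat_n(U')$ satisfy $uw=f(A')$. Then $u\in b(A')\,GL_n(U')$ for a unique monic polynomial $b$, and $b$ divides $f$.
\end{lemma}
\begin{proof}
The Capelli determinant of $U'$ gives a monic polynomial $\chi(t)$ with central coefficients such that $\chi(A')=0$. The symbols of its coefficients are the coefficients of $\det(t-\bar A')$. For $\alpha\in\bb{C}$ put $\zeta=\chi(\alpha)$ and $h(t)=(\chi(t)-\zeta)/(t-\alpha)$. Then
\begin{equation}\label{adj}
h(A')(A'-\alpha)=(A'-\alpha)h(A')=-\zeta .
\end{equation}
Up to sign, the symbols of $\zeta$ and $h(A')$ are the determinant and the adjugate of $\bar A'$. So $\gr(U'/\zeta U')=\bb{C}[\bar A'_{ij}]/(\det\bar A')$ is a domain, and $U'/\zeta U'$ has a skew field of fractions $\bb{K}_\alpha$. Over $\bb{K}_\alpha$ we have $h(A')\ne0$, so $A'-\alpha$ is singular by \eqref{adj}.

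We use induction on $\deg f$. If $f=1$, then $u$ is invertible. Otherwise write $f=(t-\alpha)f_1$. The symbol of $f(A')$ is a power of $\bar A'$. It has rank $n-1$ modulo $\det\bar A'$, since zero is a simple eigenvalue of a generic singular matrix. It follows that $f(A')$ and $A'-\alpha$ both have rank $n-1$ over $\bb{K}_\alpha$. As $A'-\alpha$ divides $f(A')$ on both sides, they have the same column space and the same row space.

One of $u,w$ is singular over $\bb{K}_\alpha$. Suppose that $u$ is. Its column space contains that of $f(A')$, so it equals that of $A'-\alpha$. Hence $h(A')u=-\zeta u_1$ for some $u_1\in\Mat_n(U')$. By \eqref{adj} we get $u=(A'-\alpha)u_1$, and so $u_1w=f_1(A')$. If $w$ is singular, the same argument with rows gives $w=w_1(A'-\alpha)$ and $uw_1=f_1(A')$. In both cases the induction hypothesis provides the required divisor $b$.

For uniqueness, suppose that $b_1(A')$ and $b_2(A')$ generate the same right ideal of $\Mat_n(U')$. After cancelling a common factor we may assume that $b_1$ and $b_2$ are coprime, and then this ideal contains $I$. So both matrices are invertible over $U'$. A root $\alpha$ of $b_i$ would make $b_i(A')$ singular over $\bb{K}_\alpha$. Hence $b_1=b_2=1$.
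\end{proof}

\subsection{The main result}
\begin{thm}\label{mainthm}
The map $(q,b,G)\mapsto M(q,b,G)$ is a bijection from the set of triples consisting of a monic quadratic polynomial $q$, a monic divisor $b$ of $q$ and an admissible matrix $G$, to the set of isomorphism classes of $\ca{A}$-regular $\gl_{2n}$-modules.
\end{thm}
\begin{proof}
By Lemma~\ref{gauge} and Proposition~\ref{construction}, the matrix \eqref{formula} is a realization, and its entries lie in $\bb{D}$. By Lemma~\ref{reduction} it remains to show that each realization $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ over $\bb{D}$ has this form in exactly one way.

By Lemma~\ref{rank}, $B$ is a frame. We compare the given realization with the realizations $E(q,B)$, which have the same upper blocks.

We first determine $D$. Let $D^0=-B^{-1}AB$ be the lower right block of $E(t^2,B)$, and put $Y=D-D^0$. By \eqref{rel}, the entries of $Y$ commute with those of $A$ and $B$. Also $(\det B)Y$ has entries in $\bb{D}$. So $Y$ is a complex matrix by Lemma~\ref{growth}(b). Then $[D_{ij},D]=[D^0_{ij},D^0]$, which by \eqref{rel} means $e_{ji}Y=Ye_{ji}$. Thus $Y$ is a scalar $s$, and $D=s-B^{-1}AB$.

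Next we determine $C$. Let $C^0=-B^{-1}(A^2-sA)$ be the lower left block of $E(t^2-st,B)$. This realization has the same blocks $A,B,D$ as the given one. By the last relation in \eqref{rel}, the entries of $C-C^0$ commute with those of $B$. It follows from \eqref{rel} that the entries of $Z=(C-C^0)B$ commute with those of $A$ and $B$, and that $[D_{ij},Z]=e_{ji}Z-Ze_{ji}$. Again $(\det B)Z$ has entries in $\bb{D}$, so $Z$ is a complex matrix, and hence a scalar $-p$. The given realization is therefore $E(q,B)$ with $q=t^2-st+p$. The polynomial $q$ is unique since $BC=-q(A)$.

Finally, $u=X^{-1}B$ and $w=-CX$ have entries in $U'$ and satisfy $uw=q(A')$. Lemma~\ref{factor} gives $u=b(A')u_0$, where $b$ is a monic divisor of $q$ and $u_0\in GL_n(U')$. Then $B=b(A)G$ with $G=Xu_0\in GL_n(\bb{D})$, and $G$ is admissible by Lemma~\ref{gauge}. For any admissible $G$, the entries of $X^{-1}G$ and of its inverse commute with $U$, so $X^{-1}G\in GL_n(U')$. The uniqueness in Lemma~\ref{factor} thus shows that $b$, and with it $G$, is unique.
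\end{proof}

\subsection{Proof of simplicity}
The endomorphism $\theta_G$ is not known to be surjective, so the following statement needs an argument.

\begin{lemma}\label{indep}
Whether $M(q,b,G)$ is simple does not depend on $G$.
\end{lemma}
\begin{proof}
Let $R\subset\bb{D}$ be the algebra generated by the entries of $E(q,b(A)X)$. The action of $\ca{U}(\g)$ on $M=M(q,b,G)$ factors through $R$, which acts faithfully via $\theta_G$. By Lemma~\ref{growth}(a), $\GK R=2n^2$.

We claim that $M$ is simple if and only if $KM=M$ for every nonzero ideal $K$ of $R$. Necessity follows from faithfulness. Conversely, let $L$ be a nonzero proper submodule. It is a nonzero left ideal of $U$, and each element of $\g$ raises degrees in $\Delta$ by a bounded amount. So the cyclic $\g$-module $M/L$ has Gelfand--Kirillov dimension at most $n^2-1$. The Gabber--Joseph inequality \cite[Theorem 9.11]{KL} says that $\GK\ca{U}(\g)/\operatorname{Ann}V\le2\GK V$ for each finitely generated module $V$ over an algebraic Lie algebra $\g$. Hence the annihilator $K$ of $M/L$ in $R$ is nonzero, while $KM\subset L$. This proves the claim.

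It remains to see that the subspace $KM\subset\Delta$ does not depend on $G$. Since $R$ contains the entries of $A'$, the right ideal $K\bb{D}$ of $\bb{D}=U\otimes\ca{O}$ is stable under all $\ad A'_{ij}$. It is also stable under right multiplication by $\ca{O}$. These operators act only on the second tensor factor, where they generate all differential operators. As $\ca{O}$ is a simple $\bb{D}$-module with only scalar endomorphisms, $K\bb{D}=K_0\otimes\ca{O}$ for a subspace $K_0\subset U$. Since $\theta_G$ fixes $U$, we obtain
\[KM=\theta_G(K\bb{D})\,\Delta=K_0\,\theta_G(\ca{O})\,\Delta=K_0\,\Delta .\qedhere\]
\end{proof}

We use one more known result, see \cite[Theorem 1.1]{He}. The generalized Verma module over $\gl_{2n}$ induced from the character of $\ca{A}+\ca{B}+\ca{D}$ given by $\lambda\tr$ on $\ca{A}$ and $\mu\tr$ on $\ca{D}$ is reducible if and only if $\lambda-\mu+n$ is a positive integer.

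\begin{thm}\label{simple}
The modules $M(q,1,G)$ and $M(q,q,G)$ are simple. For $q=(t-\alpha)(t-\beta)$, the module $M(q,t-\alpha,G)$ is simple if and only if $\beta-\alpha$ is not a positive integer.
\end{thm}
\begin{proof}
By Lemma~\ref{indep} we may choose $G$. For $b=1$ or $b=q$ take $G=X$, so that $B=X$ or $C=-X^{-1}$. The entries of $X^{\pm1}-I$ act on $\gr\Delta$ as partial derivatives. Hence every nonzero submodule contains $1$, and so equals $\Delta$. For $b=1$ this is the argument of \cite{Ni3}.

For $b=t-\alpha$ take $G=-X$. The twist of $\Delta$ by $\tau_\beta$ is isomorphic to $\Delta$, and $\tau_\beta$ commutes with all $\theta_{f(A)X}$ up to replacing $f(t)$ by $f(t-\beta)$. So, as in \eqref{shift}, tensoring with a character of $\g$ shifts $\alpha$ and $\beta$ by the same constant, and we may assume $\beta=0$. The realization is then \eqref{grass}, which lies in the Weyl algebra generated by $X$ and $P$. Its automorphism $\exp(-\ad\tr P)$ is the translation $X\mapsto X-I$. As $\tr P$ is the image of an element of $\ca{C}$, this is induced by an automorphism of $\g$.

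After twisting by it, the generator $v$ of $\Delta$ is killed by the entries of $X$. It generates $\Delta$ freely over the polynomial ring in the entries of $C=P$. Moreover,
\[A_{ij}v=-n\delta_{ij}v,\qquad B_{ij}v=0,\qquad D_{ij}v=\alpha\delta_{ij}v.\]
So we have the generalized Verma module with $\lambda=-n$ and $\mu=\alpha$. It is reducible exactly when $-\alpha$ is a positive integer.
\end{proof}

\subsection{Explicit families}
\begin{prop}\label{linear}
The subalgebra $\ca{D}$ acts on $M(q,b,G)$ by maps of degree at most one if and only if $G=XQ$ with $Q\in GL_n(\bb{C})$. The subalgebra $\ca{B}$ acts locally finitely if and only if $b=1$ and $G=XQ$.
\end{prop}
\begin{proof}
Write $G=Xu$ with $u\in GL_n(U')$, so that $A'u=u(s-D)$. If $u$ is constant, then $D$ has order one. Conversely, if $D$ has order at most one, then $\bar A'\bar u=\bar uY$ for some matrix $Y$ over $\gr U'$. So the column space of $\bar u$ is a nonzero $\bar A'$-stable subspace. Since $\det(t-\bar A')$ is irreducible, $\bar u$ has full rank. Comparing symbols in $uu^{-1}=I$ shows that $u$ has order zero, that is, $u$ is constant.

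If $B=XQ$, then $\ca{B}$ does not raise degrees and so acts locally finitely. In general $B=Xu'$ with $u'\in\Mat_n(U')$. Suppose that $u'$ has positive order, attained at the entry $(i,j)$. Then $B_{ij}$ acts on $\gr\Delta$ as multiplication by a nonconstant polynomial, and is not locally finite. So local finiteness forces $B=XQ$, and then $b=1$ and $G=XQ$ by the uniqueness in Theorem~\ref{mainthm}.
\end{proof}

\begin{cor}\label{nilsson}
We have $V_Q\simeq M(t(t-n),1,XQ)$.
\end{cor}
\begin{proof}
In $M(t^2-st+p,1,X)$ we compute $B_{ij}\cdot1=\delta_{ij}$ and
\[D_{ij}\cdot1=(s-n)\delta_{ij}-A_{ij},\qquad C_{ij}\cdot1=-\big(A^2+\tr A+(n-s)(A+n)+p\big)_{ij}.\]
For $s=n$ and $p=0$ these are the values of the action on the generator of $V_I$ in \cite{Ni3}, and they determine the module. The module $V_Q$ is the twist of $V_I$ by the conjugation with a block diagonal matrix which fixes $\ca{A}$ and replaces $B$ by $BQ$. This twist turns $E(q,X)$ into $E(q,XQ)$.
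\end{proof}

The following admissible matrices come from automorphisms $\exp(\ad F(A'_{12}))$, of the type used for $\mathfrak{sl}_2$ by Dixmier \cite{Di} and Joseph \cite{Jo}.

\begin{prop}\label{wild}
For each $f\in\bb{C}[t]$ the matrix $G_f=X\,(I+f(A'_{12})e_{21})$ is admissible. For fixed $q$, the modules $M(q,1,G_f)$ are simple and pairwise non-isomorphic.
\end{prop}
\begin{proof}
Clearly $G_f\in GL_n(\bb{D})$ and $[A_{ij},G_f]=e_{ji}G_f$. Put $y=A'_{12}=\sum_ix_{i2}\,\partial/\partial x_{i1}$. The first column of $G_f$ has entries $x_{i1}+x_{i2}f(y)$. The other columns are those of $X$, and their entries commute with $y$. Since $[f(y),x_{j1}]=x_{j2}f'(y)$, we get
\[[x_{i1}+x_{i2}f(y),\;x_{j1}+x_{j2}f(y)]=x_{i2}x_{j2}f'(y)-x_{j2}x_{i2}f'(y)=0.\]
So $G_f$ is admissible. The $G_f$ are distinct, and Theorems~\ref{mainthm} and~\ref{simple} give the rest.
\end{proof}

Finally we turn to higher rank. For $\mathfrak{sl}_2$ and its Cartan subalgebra the corresponding statement is in \cite{MP}.

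\begin{prop}\label{higher}
For each $r\ge2$ there is a simple $\gl_{2n}$-module which is free of rank $r$ over $\ca{U(A)}$.
\end{prop}
\begin{proof}
Let $z=\tr A$, and let $\bb{D}_0$ be the subalgebra generated by $\ca{O}$ and $z$. It acts on $L=\bb{C}[y^{\pm1}]$ by
\[X\mapsto yI,\qquad z\mapsto y\frac{d}{dy}+y^{r-1}+y^{-1}.\]
The operator $z$ raises the highest exponent by $r-1$ and lowers the lowest exponent by one. By induction on $k$, the $r(k+1)$ elements $z^i\cdot y^j$ with $0\le i\le k$ and $0\le j<r$ span the same space as the $r(k+1)$ monomials $y^{-k},\dots,y^{(k+1)(r-1)}$. So $L$ is free of rank $r$ over $\bb{C}[z]$. Therefore
\[M=\bb{D}\otimes_{\bb{D}_0}L=\ca{U}(\mathfrak{sl}_n)\otimes L\]
is free of rank $r$ over $U$. We let $\g$ act on $M$ through $E(q,X)$, for any $q$.

A nonzero submodule is stable under the entries of $A$ and $X$. The linear forms in $X$ which vanish at $I$ kill $L$. They lower the degree in $\ca{U}(\mathfrak{sl}_n)$, and they act on $S(\mathfrak{sl}_n)\otimes L$ as $y$ times the constant coefficient derivations, all of which occur. So the submodule meets $L$ in a nonzero subspace $L'$. This subspace is stable under $y$ and $z$, hence under $y\frac{d}{dy}+y^{-1}$. Thus $L'$ is a $\bb{C}[y]$-submodule containing elements with poles of unbounded order, and any such submodule is an ideal of $L$. Being stable under $\frac{d}{dy}$, this ideal equals $L$. So the submodule is $M$.
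\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm}]
Part (i) is Proposition~\ref{regular}. In part (ii), the necessity of $N=2n$ is Proposition~\ref{balanced}, and the modules are provided by Theorem~\ref{simple} for $r=1$ and by Proposition~\ref{higher} for $r\ge2$. Parts (iii) and (iv) are Theorems~\ref{mainthm} and~\ref{simple}. Part (v) is Proposition~\ref{linear} together with Corollary~\ref{nilsson}, and part (vi) is Proposition~\ref{wild}.
\end{proof}

\end{document}
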